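\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ther}{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}_2}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\swb}{\overline{\mathcal{SW}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}

\begin{document}

\title[Symplectic 4--manifolds and lens spaces]{Nondiffeomorphic Symplectic $4$--Manifolds\\ and the Torsion of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Fintushel and Stern that homeomorphic symplectic $4$--manifolds with the same Seiberg--Witten polynomial need not be diffeomorphic. Each of their manifolds is built from a lens space, and we recover that lens space by reducing mod $2$.
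\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Fintushel and Stern \cite{FS}. From a fibered $2$--bridge knot $K=K(p/q)$ they built a symplectic $4$--manifold $X_K$ with fundamental group $\Z_p$. They showed that $K(105/64)$ and $K(105/76)$ give manifolds which are homeomorphic and have the same Seiberg--Witten polynomial, but are not diffeomorphic. To tell the two apart, they described the universal covers as surgeries on links of $105$ components and computed the Seiberg--Witten invariants of these covers. Theorems of Hosokawa and Burde then reduced the question to two $104\x104$ determinants, which were evaluated by computer. Park and Yun \cite{PY} extended this covering method to larger families, by a detailed study of the linking numbers and the Torres conditions.

We shall use a single Seiberg--Witten formula, for $X_K$ itself. It expresses the invariant by the Reidemeister torsion of a $3$--manifold $M$ obtained by surgery on a knot in the lens space $L(p,q)$. Our main observation is that this surgery does not change the torsion mod $2$, because disjoint great circles in $S^3$ have odd linking number. It follows that $X_K$ determines $L(p,q)$ up to homeomorphism, for every fibered $2$--bridge knot. The two examples are then distinguished by the fact that $76\not\equiv\pm64^{\pm1}\pmod{105}$.

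The examples, and the way of seeing that they are symplectic and homeomorphic, are from \cite{FS}. The linking numbers we need were found by Burde \cite{Bu}, and the description by great circles is in Walsh \cite{Wa}. General surgery formulas for torsion are due to Turaev \cite{Tu3}, and our last step is a mod $2$ version of the Reidemeister--Franz classification of lens spaces. In related work, Yamaguchi \cite{Ya} recovers the torsion of $L(p,q)$ in characteristic zero from twisted Alexander polynomials and the character variety. Grigsby \cite{Gr} distinguishes $2$--bridge knots by using all the $\mathrm{spin}^c$ structures of the branched double cover.

Let $X$ be a closed oriented smooth $4$--manifold with $b^+>1$ and with no $2$--torsion in $H_1(X)$. Its $\mathrm{spin}^c$ structures are indexed by the characteristic classes $\beta\in H_2(X;\Z)$, and we set
\[ \sw_X=\sum_\beta \mathrm{SW}_X(\beta)\exp(\beta)\in\Z[H_2(X;\Z)]. \]
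Up to sign, this element is invariant under $\beta\mapsto-\beta$ and is preserved by orientation-preserving diffeomorphisms. Its image $\swb_X$ in the group ring of $H_2(X;\Z)/\mathrm{torsion}$ is a Laurent polynomial, which we call the \emph{Seiberg--Witten polynomial}.

The difference between $\sw$ and $\swb$ matters here, although it is not drawn in \cite{FS}. The common invariant of the two examples is given there as the one-variable polynomial $\Delta(\tau)\Delta(-\tau)$. We shall prove this same formula, and the invariant that it computes is $\swb$. The assertion that the invariants agree has to be understood in this sense: Theorem~\ref{lens} shows that the elements $\sw$ of the two examples are different.

\section{The gluing formula and torsion}

We begin with Reidemeister torsion; see \cite{Mi,Tu2}. Let $Z$ be a finite complex, and write $H=H_1(Z;\Z)$ multiplicatively. Given a ring homomorphism from $\Z[H]$ to a finite product of fields $k$, let $C_*(Z;k)$ be the chain complex of the maximal abelian cover, tensored with $k$ and based by lifts of the cells. When it is acyclic, its torsion $\rho(Z;k)$ is a unit of $k$. In each field factor, this unit is an alternating product of nonzero minors of the boundary matrices. It is a simple homotopy invariant, defined up to multiplication by an element of $\pm H$, and we write $\doteq$ for equality up to such a factor.

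We normalize so that $\rho(S^1)\doteq(t-1)^{-1}$, and we omit $k$ when it is the total ring of fractions of $\Z[H]$. A Dehn filling whose core has class $h$ divides the torsion by $h-1$, provided that $h-1$ is a unit of $k$.

Let $F$ be a smooth fiber of an elliptic K3 surface, let $E$ be the complement of an open tubular neighborhood of $F$, and put $\tau=\exp([F])$. The manifold $E$ is simply connected. We need two results from gauge theory. The first is due to Taubes; there is also an account of the gluing formula in \cite[Section 3]{Ni}.

\begin{ther}[\cite{Ta}]
Let $X$ be a closed oriented $4$--manifold with $b^+>1$, split along a $3$--torus into $X_1$ and $X_2$. Suppose that some class $\varpi\in H^2(X;\R)$ is nonzero on this torus. Then
\[ \sw_X=\pm\,\sw_{X_1}\cdot\sw_{X_2}. \]
Here the relative invariant $\sw_{X_i}$ is a series in the $\exp(\beta)$, $\beta\in H_2(X_i;\Z)$, and is carried to $X$ by inclusion. For the fiber complement, $\sw_E=\pm(\tau-\tau^{-1})$.
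\end{ther}

The second was proved modulo torsion classes by Meng and Taubes, and in the form below by Turaev.

\begin{ther}[\cite{MT,Tu1}]
Let $Y$ be a compact oriented $3$--manifold with $b_1(Y)=1$ whose boundary is a torus, and let $t$ generate $H_1(Y;\Z)$ modulo torsion. Expand $\rho(Y)$ as a Laurent series in $t$ or in $t^{-1}$, according to the sign of $\varpi$, and replace each $h\in H_1(Y;\Z)$ by $\exp(2[S^1\x h])$. Up to sign and a factor $\exp(\kappa)$, the result is $\sw_{S^1\x Y}$.
\end{ther}

\section{$2$--bridge knots}

Let $p>1$ be odd and let $q$ be prime to $p$. The group $G$ of $p$th roots of unity acts on $S^3\subset\C^2$ by $\zeta\cdot(z,w)=(\zeta z,\zeta^qw)$, with quotient $L=L(p,q)$. Complex conjugation induces an involution $\iota$ of $L$ which inverts $\pi_1(L)=G$. The map $L\to L/\iota\cong S^3$ is the double cover branched over the $2$--bridge knot $K=K(p/q)$; see \cite{BZ,Wa}. Since $p$ is odd, the fixed set $\tilde K$ of $\iota$ is covered by the $p$ disjoint great circles $gC$, $g\in G$, where $C=S^3\cap\R^2$. In particular, $\tilde K$ is nullhomotopic.

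Let $Y$ be the exterior of $\tilde K$ in $L$. On $\bd Y$, let $\mu$ be a meridian and let $\ell$ be a lift of the Seifert longitude of $K$. Then $\ell$ bounds a lifted Seifert surface, which meets $\mu$ once. Hence $t=[\mu]$ generates an infinite cyclic direct factor of $H=H_1(Y;\Z)$. Since $H/\langle t\rangle=H_1(L;\Z)$, we have
\[ H=\langle t\rangle\x G . \]
The involution $\iota$ fixes $t$ and inverts $G$.

Let $\hat Y\subset S^3$ be the preimage of $Y$, and lift $\mu$ and $\ell$ to the boundary torus around $C$. Put $N=\sum_{g\in G}g$ in the group ring of $G$.

\begin{lem}\label{long}
In $H_1(\hat Y;\FF)$ we have $\ell=(1+N)\mu$.
\end{lem}

\begin{proof}
The meridians $g\mu$ form a basis of $H_1(\hat Y;\Z)$, so we may write $\ell=\sum n_g\,g\mu$. For $g\ne1$, the coefficient $n_g$ is the linking number of the great circles $C$ and $gC$, which is $\pm1$. Projecting to $Y$, where $\ell$ bounds and $\mu$ has infinite order, gives $\sum n_g=0$. Since $p-1$ is even, $n_1$ is even.
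\end{proof}

We also need the following standard facts \cite{BZ}. Suppose that $p/q$ has the continued fraction expansion $2b_1-1/(2b_2-\cdots-1/(2b_n))$. Then $K(p/q)$ bounds a linear plumbing of $n$ bands, of which the $j$th has $b_j$ full twists. If every $b_j$ is $\pm1$, these are Hopf bands and the knot is fibered \cite{St}. The Seifert matrix $V$ of the plumbing is tridiagonal. With $z=s^{1/2}-s^{-1/2}$, the leading minors of $s^{1/2}V-s^{-1/2}V^{\mathrm{tr}}$ satisfy
\[ \nabla_j=b_jz\nabla_{j-1}+\nabla_{j-2},\qquad \nabla_0=1,\quad\nabla_{-1}=0, \]
and $\nabla_n$ is the symmetrized Alexander polynomial $\Delta(s)$.

\begin{prop}\label{alex}
The knots $K(105/64)$ and $K(105/76)$ are fibered, and their Alexander polynomials are equal.
\end{prop}

\begin{proof}
As in \cite{FS,PY}, take $(b_1,\dots,b_8)=(1,1,\ve,-1,-1,\ve,1,1)$. The continued fraction equals $105/64$ for $\ve=-1$ and $105/76$ for $\ve=1$, so both knots are fibered. With $A=1+z^2$, the minors $\nabla_1,\dots,\nabla_8$ are
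\begin{gather*}
z,\qquad A,\qquad z(1+\ve A),\qquad 1-\ve z^2A,\qquad \ve zA^2,\\
1-\ve z^2A+z^2A^2,\qquad z(1+\ve A+z^2A^2),\qquad A+z^2A^3.
\end{gather*}
The last one does not depend on $\ve$.
\end{proof}

\section{The examples}

From now on $K=K(p/q)$ is fibered, with fiber $\Sigma$ and monodromy $\varphi$. Thus $Y$ is the mapping torus of $\varphi^2$. Let $M$ be the Dehn filling of $Y$ along $\ell$; it is the double cover of $0$--surgery on $K$, and $H_1(M;\Z)=H$. Let $T\subset S^1\x M$ be the product of $S^1$ with the core of the filling. The manifolds of \cite{FS} are the fiber sums
\[ X_K=K3\,\#_{F=T}\,(S^1\x M)=E\cup(S^1\x Y), \]
in which a normal circle of $F$ is identified with $\ell$.

Choose free generators $x_i$ of $\pi_1(\Sigma)$; their classes in $H$ lie in $G$. The manifold $Y$ is simple homotopy equivalent to the $2$--complex of the presentation $\langle\mu,x_i\mid\mu x_i\mu^{-1}=\varphi^2(x_i)\rangle$. Let $J$ be the matrix of Fox derivatives $\bd\varphi^2(x_i)/\bd x_j$, with entries mapped to $\Z[G]$, and put
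\[ D=\det(tI-J)\in\Z[H]. \]
Whenever $D$ and $t-1$ are units of $k$, we have
\begin{equation}\label{tors}
\rho(Y;k)\doteq\frac{D}{t-1},\qquad\rho(M;k)\doteq\frac{D}{(t-1)^2}.
\end{equation}
In particular $\iota(D)\doteq D$, by the invariance of torsion.

\begin{thm}\label{SW}
\begin{enumerate}
\item[(a)] $X_K$ is symplectic, $\pi_1(X_K)=\Z_p$, and the homeomorphism type of $X_K$ depends only on $p$.
\item[(b)] The map $h\mapsto[S^1\x h]$ embeds $H$ in $H_2(X_K;\Z)$. It takes $G$ onto the torsion subgroup, and it takes $t$ to $[F]$, which is primitive modulo torsion.
\item[(c)] Up to sign and a factor $\exp(\kappa)$, the invariant $\sw_{X_K}$ is obtained from $D$ by replacing each $h$ by $\exp(2[S^1\x h])$. Consequently
\[ \swb_{X_K}=\pm\,\Delta(\tau)\Delta(-\tau). \]
\end{enumerate}
\end{thm}

\begin{proof}
(a) The manifold $S^1\x M$ is a surface bundle over a torus, and $T$ is a section. It therefore has a symplectic form for which $T$ is symplectic \cite{Th}, and the fiber sum is symplectic \cite{Go}. Since $E$ is simply connected and $\tilde K$ is nullhomotopic,
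\[ \pi_1(X_K)=\pi_1(Y)/\langle\!\langle\mu,\ell\rangle\!\rangle=\pi_1(L)=\Z_p. \]

Both summands are spin. Because $T$ is a section, every spin structure on a neighborhood of $T$ extends over $S^1\x M$, and so $X_K$ is spin. By additivity, its Euler number is $24$ and its signature is $-16$. Its intersection form is therefore that of the K3 surface. By Hambleton and Kreck \cite{HK}, a closed oriented smooth $4$--manifold whose fundamental group is cyclic of odd order is determined up to homeomorphism by that group and its intersection form.

(b) We have $H_3(X_K,S^1\x Y)\cong H_3(E,\bd E)\cong H^1(E)=0$. Thus $H_2(S^1\x Y)$, which contains $H$, injects into $H_2(X_K)$. By duality the torsion subgroup of $H_2(X_K)$ has order $p$, so it is the image of $G$. The gluing identifies $[S^1\x\mu]$ with $[F]$. A punctured section of the elliptic fibration and a copy of $\Sigma$ join to form a closed surface meeting $F$ once, so $[F]$ is primitive modulo torsion.

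(c) Apply the two theorems of Section 2, with $\varpi$ dual to this closed surface. The variable $t$ is replaced by $\tau^2$, so the factor $\tau-\tau^{-1}$ contributed by $E$ cancels the denominator of $\rho(Y)$ in \eqref{tors}. This proves the first assertion. Sending $G$ to $1$ turns $D$ into
\[ \det(\tau^2I-\varphi_*^2)=\det(\tau I-\varphi_*)\det(\tau I+\varphi_*). \]
This is $\Delta(\tau)\Delta(-\tau)$ up to sign and a monomial, and the symmetry $\beta\mapsto-\beta$ fixes the monomial.
\end{proof}

\section{Their lens spaces}

We can now prove the theorem of \cite{FS}.

\begin{thm}\label{main}
The symplectic $4$--manifolds $X_{K(105/64)}$ and $X_{K(105/76)}$ are homeomorphic and have the same Seiberg--Witten polynomial $\Delta(\tau)\Delta(-\tau)$. They are not diffeomorphic.
\end{thm}

The first sentence follows from Proposition~\ref{alex} and Theorem~\ref{SW}, with the signs fixed by a choice of homology orientations. For the second, we show how to read $L(p,q)$ from $D$.

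Let $R=\FF[G]/(N)$. Since $p$ is odd, $R$ is a finite product of fields. If $a$ generates $G$, then $1+a$ is a unit of $R$, for in a field factor with $a=1$ we would have $0=N=p=1$. The standard cell structure of $L$ has one cell in each dimension, with boundary maps $a-1$, $N$ and $a^q-1$ for a suitable generator $a$. Hence $C_*(L;R)$ is acyclic, and
\[ \rho(L;R)\doteq(1+a)^{-1}(1+a^q)^{-1}. \]

\begin{prop}\label{mod2}
The image of $D$ in $R[t]$ has the form $(t-1)^2P(t)$, where
\[ P(1)\doteq(1+a)^{-1}(1+a^q)^{-1}. \]
\end{prop}

\begin{proof}
Map $\Z[H]$ to $R$ by sending $t$ to $1$. The manifolds $L$ and $M$ are each obtained from $Y$ by attaching a $2$--cell $e^2$ and a $3$--cell $e^3$. Lift these cells next to the component of $\bd\hat Y$ that surrounds $C$. In both cases $\bd e^3$ is the fundamental cycle of that torus, while $\bd e^2=\mu$ for $L$ and $\bd e^2=\ell$ for $M$.

By Lemma~\ref{long}, there is a chain $c\in C_2(Y;R)$ with $\ell=\mu+\bd c$. Sending $e^2$ to $e^2+c$ and fixing all other cells therefore defines a chain isomorphism
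\[ C_*(M;R)\longrightarrow C_*(L;R), \]
which has determinant $1$ in each degree. So $C_*(M;R)$ is acyclic and $\rho(M;R)\doteq\rho(L;R)$.

Now keep $t$ as a variable, and work in each field factor of $R$. The minors that compute $\rho(M;R)$ are the values at $t=1$ of minors over $R[t^{\pm1}]$. The latter are thus nonzero, and they compute the torsion of $M$ over the field of rational functions in $t$. By \eqref{tors}, this torsion is $D/(t-1)^2$. Hence $D/(t-1)^2$ has no pole at $t=1$, and its value there is $\rho(M;R)$, up to a factor in $G$.
\end{proof}

\begin{thm}\label{lens}
Let $K=K(p/q)$ and $K'=K(p/q')$ be fibered. If some isomorphism $H_2(X_K;\Z)\to H_2(X_{K'};\Z)$ takes $\sw_{X_K}$ to $\pm\sw_{X_{K'}}$, then $q'\equiv\pm q^{\pm1}\pmod p$.
\end{thm}

\begin{proof}
We use primes for the objects associated with $K'$, but keep the letter $t$. The polynomial $\Delta(\tau)\Delta(-\tau)$ is not constant, and the fiber classes are primitive. So the isomorphism takes $[F]$ to $\pm[F']$ modulo torsion. By Theorem~\ref{SW}(b), it restricts to an isomorphism $\alpha\colon H\to H'$ with $\alpha(t)=t^{\ve}g$, where $\ve=\pm1$ and $g\in G'$. Since $H'$ has no $2$--torsion, Theorem~\ref{SW}(c) gives $\alpha(D)\doteq D'$.

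We may assume that $g=1$. Indeed, the automorphism $\sigma=\iota'\alpha\,\iota\,\alpha^{-1}$ of $H'$ satisfies $\sigma(D')\doteq D'$, fixes $G'$ pointwise, and sends $t^\ve$ to $t^\ve g^{-2}$. So we can replace $\alpha$ by $\sigma^{(p+1)/2}\alpha$.

Identify $G$ with $G'$ by $\alpha$. Then $D'(t)\doteq D(t^\ve)$, so $P'(1)\doteq P(1)$. By Proposition~\ref{mod2} there are a unit $r$ mod $p$ and an element $h\in G$ such that
\[ (1+a)(1+a^q)=h\,(1+a^r)(1+a^{rq'}) \]
in $R$. This equation also holds in $\FF[G]$, because the ideal $(N)$ is $\{0,N\}$, and both sides have augmentation $0$ while $N$ has augmentation $1$. Multiply each side by its image under inversion in $G$. This removes $h$, and since $(1+x)(1+x^{-1})=x+x^{-1}$ in characteristic $2$, it leaves
\[ (a+a^{-1})(a^q+a^{-q})=(a^r+a^{-r})(a^{rq'}+a^{-rq'}). \]

The exponents on the left are $\pm(1+q)$ and $\pm(1-q)$, and those on the right are $\pm(r+rq')$ and $\pm(r-rq')$. As $p$ is odd, the only repetition that can occur in either list is a pair $\pm0$. The two lists therefore agree mod $p$. Taking half-sums and half-differences gives $\{\pm1,\pm q\}=\{\pm r,\pm rq'\}$, and so $q'\equiv\pm q^{\pm1}$.
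\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
A diffeomorphism between the two manifolds would preserve orientation, since both have signature $-16$. Theorem~\ref{lens} would then give $76\equiv\pm64^{\pm1}\pmod{105}$. But $64^2\equiv1$, so the only such residues are $64$ and $41$.
\end{proof}

\end{document}
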